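\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}

\title{Half-graphs, a maximum principle, and the switch Markov chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The switch Markov chain samples graphs with prescribed degrees by repeatedly
exchanging endpoints between two edges. Erdős, Győri, Mezei, Miklós, and
Soltész proved that it mixes rapidly on the bipartite degree sequences within
bounded distance of that of a half-graph, although these are not $P$-stable.
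Fu, Qin, and Wang have since proved rapid mixing for all bipartite degree
sequences, by reducing it to an inequality for $0$--$1$ matrices with three
rows.

\medskip

In this paper we prove that inequality by an elementary maximum principle. The
result is a short proof of both mixing theorems, which assumes only basic linear
algebra and the fact that switches connect the state space. We also reprove the
failure of $P$-stability by double counting.
\end{abstract}

\section{Introduction}

\subsection{Previous results on the switch Markov chain}

Random graphs with prescribed degrees serve as null models for networks, so one
would like to sample them efficiently. Let $\bm d$ be a bipartite degree
sequence on two labelled color classes. We write $\cG(\bm d)$ for the set of its
\textbf{realizations}, the simple bipartite graphs on these classes with degrees
$\bm d$. The \textbf{switch Markov chain} is a random walk on $\cG(\bm d)$ with
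the following steps.

\begin{definition}[switch]
A switch replaces two edges $ab$, $a'b'$ of a bipartite graph by two non-edges
$ab'$, $a'b$, where $a,a'$ lie in one color class and $b,b'$ in the other.
\end{definition}

\begin{question}[Kannan, Tetali, and Vempala~\cite{KTV}]\label{q:ktv}
Does the switch Markov chain mix in polynomial time for every degree sequence
that has a realization?
\end{question}

For a long time, the most general answers relied on a condition going back to
Jerrum and Sinclair~\cite{JS}. A class $\cD$ of degree sequences is
\textbf{$\bm P$-stable} if $|\cG(\bm d')|/|\cG(\bm d)|$ is bounded by a fixed
polynomial in the number of vertices whenever $\bm d\in\cD$ and
$\|\bm d'-\bm d\|_1\le 2$. The chain mixes rapidly on every such
class~\cite{unified}. Erdős, Győri, Mezei, Miklós, and Soltész~\cite{half} went
beyond this condition by studying the following sequences.

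\begin{definition}
The \textbf{half-graph} $H_0(n)$ has color classes $A=\{a_1,\dots,a_n\}$ and
$B=\{b_1,\dots,b_n\}$, and its edges are the pairs $a_ib_j$ with $i\le j$. Its
degree sequence is $\bm h_0(n)$. Lowering the degrees of $a_1$ and $b_n$ by $k$
gives $\bm h_k(n)$, and $\cH_k=\{\bm h_k(n)\mid n>k\}$. The \textbf{ball}
$B_{2k}(\cH_0)$ consists of the bipartite degree sequences $\bm d$ with
$\|\bm d-\bm h_0(n)\|_1\le 2k$ for some $n$.
\end{definition}

They proved rapid mixing on $B_{2k}(\cH_0)$ by constructing canonical paths. In
2026, Fu, Qin, and Wang~\cite{FQW} answered Question~\ref{q:ktv} affirmatively
for all bipartite degree sequences. The hard part of their proof is an
inequality for matrices with three rows, for which they use harmonic analysis on
the Johnson scheme. A shorter proof of that inequality appears in a preprint of
OpenAI~\cite{OAI} on the non-bipartite case.

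\subsection{Results}

Our aim is a simple proof of the main theorem of~\cite{half}.

\begin{theorem}[\cite{half}]\label{thm:main}
For each $k$, the switch Markov chain mixes rapidly on $B_{2k}(\cH_0)$.
\end{theorem}

We bound the mixing time by $n^6+2n^4\ln\varepsilon^{-1}$, independently of $k$;
the bound in~\cite{half} is $O_k(n^8\log\varepsilon^{-1})$. The argument never
uses the shape of the half-graph, so it also proves the theorem of Fu, Qin, and
Wang. To state it, let the \textbf{Markov graph} of $\bm d$ be the graph on
$\cG(\bm d)$ in which two realizations are adjacent if they differ by a switch.

\begin{theorem}[\cite{FQW}]\label{thm:gap}
For every bipartite degree sequence, each non-zero eigenvalue of the Laplacian
of the Markov graph is at least $2$.
\end{theorem}

We keep the reduction to three rows from~\cite{FQW}, which is a short argument
of Caputo~\cite{Caputo}, and prove it again below. What is new is the proof of
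the three-row inequality (Lemma~\ref{lem:three}), and the use of transposed
matrices to get back to single switches without a further estimate.

The companion result of~\cite{half} also has a short proof, independent of the
rest.

\begin{theorem}[\cite{half}]\label{thm:nonstable}
None of the classes $\cH_k$, $k\ge 0$, is $P$-stable.
\end{theorem}

\subsection{Outline}

\begin{itemize}
\item Section~\ref{sec:markov} defines the chain and recalls how eigenvalues
bound its mixing time.
\item Section~\ref{sec:matrix} views realizations as matrices and introduces the
operators that average over two rows.
\item Section~\ref{sec:main} proves Theorems~\ref{thm:main} and~\ref{thm:gap},
and Section~\ref{sec:nonstable} proves Theorem~\ref{thm:nonstable}.
\item Section~\ref{sec:conclusion} compares these proofs with the earlier ones.
\end{itemize}

\section{The switch Markov chain}\label{sec:markov}

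Let $\bm d$ be a bipartite degree sequence on $N$ vertices such that
$\Omega=\cG(\bm d)$ is non-empty. If $N<4$, then $|\Omega|=1$ and there is
nothing to sample. For $N\ge4$ we use the chain of~\cite{half}.

\begin{definition}[switch Markov chain]
The chain moves from a realization to each of its neighbors in the Markov graph
with probability $p=\frac16\binom N4^{-1}$, and otherwise stays put. Let $P$ be
its transition matrix and $\pi$ the uniform distribution on $\Omega$. For
$0<\varepsilon<1$, the \textbf{mixing time} $\tau(\varepsilon)$ is the least
$t_0$ such that $\|P^t(X,\cdot)-\pi\|_1\le2\varepsilon$ for all $X\in\Omega$ and
$t\ge t_0$. The chain \textbf{mixes rapidly} on a class if one polynomial in $N$
and $\ln\varepsilon^{-1}$ bounds $\tau(\varepsilon)$ for all realizable
sequences of the class.
\end{definition}

The following classical fact is the only result that we quote.

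\begin{lemma}[Ryser~\cite{Ryser}]\label{lem:ryser}
The Markov graph of a bipartite degree sequence is connected.
\end{lemma}

We give $\mathbb R^\Omega$ the standard inner product. For symmetric operators,
$K\succeq K'$ means that $K-K'$ is positive semidefinite. Let $\Pi$ be the
operator that replaces a function by its mean, and let $L$ be the Laplacian of
the Markov graph:
\[
Lf(X)=\sum_{X'\text{ adjacent to }X}\bigl(f(X)-f(X')\bigr).
\]

\begin{lemma}\label{lem:mixing}
If $L\succeq2(I-\Pi)$, then
$\tau(\varepsilon)\le3\binom N4\bigl(\frac12\ln|\Omega|+\ln\varepsilon^{-1}\bigr)$.
\end{lemma}
\begin{proof}
This is the standard spectral bound. The degrees of the Markov graph are at most
$\binom N4$, so the eigenvalues of $L$ are at most $2\binom N4$. Hence, on
functions of mean zero, the eigenvalues of $P=I-pL$ lie in $[0,1-2p]$. By the
Cauchy--Schwarz inequality,
\[
\|P^t(X,\cdot)-\pi\|_1\le\sqrt{|\Omega|}\,\|P^t(\mathbf 1_X-\pi)\|_2
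\le\sqrt{|\Omega|}\,\exp(-2pt).
\]
The right-hand side equals $\varepsilon$ when $t$ is the claimed bound, and
rounding $t$ down costs a factor of at most $\exp(2p)<2$.
\end{proof}

\section{Matrix representation}\label{sec:matrix}

We identify a realization with its biadjacency matrix. Then $\Omega$ is the set
of all $0$--$1$ matrices with given row and column sums, and a switch turns a
submatrix $\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$ into
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ or back.

\begin{definition}[fiber]
For a set $R$ of rows, the \textbf{$\bm R$-fiber} of $X\in\Omega$ is the set of
matrices in $\Omega$ that agree with $X$ outside $R$.
\end{definition}

The members of this fiber are obtained by replacing the submatrix of $X$ in the
rows $R$ with any $0$--$1$ matrix that has the same row and column sums. Thus
every fiber is itself a set of the form $\cG(\bm d')$, with $|R|$ rows.

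For a pair $e$ of rows, let $E_ef(X)$ be the mean of $f$ over the $e$-fiber of
$X$. The $e$-fibers partition $\Omega$, so $E_e$ is an orthogonal projection.
Put
\[
Q_R=\sum_{e\subseteq R,\ |e|=2}(I-E_e),
\]
and write $Q$ for $Q_R$ when $R$ is the set of all rows. Each $Q_e=I-E_e$ is an
orthogonal projection, so $Q_R\succeq0$. Note that $Q_R^2\succeq Q_R$ holds if
and only if $Q_R$ has no eigenvalue in $(0,1)$.

\section{Proof of Theorem~\ref{thm:main}: rapid mixing on
\texorpdfstring{$B_{2k}(\cH_0)$}{the ball around the half-graphs}}
\label{sec:main}

\subsection{Overview of the proof}

We show that $Q$ has no eigenvalue in $(0,1)$, first for three rows and then in
general. With three rows, an eigenfunction with eigenvalue below $1$ cannot
change when two columns of equal sum are exchanged. Given this, the same
reasoning shows that it cannot change under a switch, so it is constant.
Finally, we apply the bound on $Q$ once to columns and once to rows, and obtain
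$L\succeq2(I-\Pi)$.

\subsection{A maximum principle for three rows}

Suppose that the matrices have three rows. Let $M_if(X)$ be the mean of $f$ over
the matrices in $\Omega$ whose $i$-th row equals that of $X$. This is $E_ef(X)$
for the pair $e$ of the other two rows, so $Q=3I-M_1-M_2-M_3$.

\begin{lemma}\label{lem:three}
If $\lambda f=M_1f+M_2f+M_3f$ with $\lambda>2$, then $f$ is constant.
Consequently, $Q^2\succeq Q$ for matrices with three rows.
\end{lemma}
\begin{proof}
We use the following observation twice. Let $\cR$ be a set of pairs of matrices
from $\Omega$ such that the two members of each pair agree in some row. Let
$\delta$ be the maximum of $|f(X)-f(X')|$ over $(X,X')\in\cR$, or $0$ if $\cR$
is empty. Suppose that
\begin{equation}\label{eq:max}
|M_if(X)-M_if(X')|\le\delta\qquad\text{for all }(X,X')\in\cR\text{ and all }i.
\end{equation}
The left-hand side vanishes for a row in which $X$ and $X'$ agree. Summing over
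$i$ at a maximizing pair therefore gives $\lambda\delta\le2\delta$, and so
$\delta=0$.

\medskip\noindent
\textbf{Step 1: exchanging two columns of equal sum does not change $f$.}
Let $\sigma\colon\Omega\to\Omega$ be such an exchange, and let $\cR$ consist of
the pairs $(X,\sigma X)$. Two columns of equal sum differ in an even number of
rows, so $X$ and $\sigma X$ agree in at least one of the three rows. As $Y$ runs
over the matrices sharing their $i$-th row with $X$, the matrix $\sigma Y$ runs
over those sharing it with $\sigma X$. Hence $M_if(X)-M_if(\sigma X)$ is a mean
of differences $f(Y)-f(\sigma Y)$, and~\eqref{eq:max} holds.

\medskip\noindent
\textbf{Step 2: a switch does not change $f$.}
Now let $\cR$ consist of the pairs that differ by a switch in two columns of
different sums. These are the only switches left to consider, because a switch
in two columns of equal sum just exchanges them. Each pair agrees in the row not
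used by the switch, and we must check~\eqref{eq:max} for the other two rows.

Let $(X,X')\in\cR$. Each of the two switched columns contains a $0$ and a $1$,
so one of them, $u$, has sum $1$, and the other, $v$, has sum $2$. By symmetry,
we may assume that $i=1$ and that, in the columns $(u,v)$, the first row of $X$
reads $(1,0)$ and that of $X'$ reads $(0,1)$. Let $C$ be the set of columns in
which $X$ has exactly one $1$ below the first row. Note that $u,v\notin C$.

Once the first row is fixed, the only freedom lies in the columns with exactly
one $1$ below it: we choose which of them have that $1$ in the second row. This
gives the following description.
\begin{itemize}
\item The matrices $Y(S)$ with the first row of $X$ are indexed by all subsets
$S\subseteq C$ of a certain size $s$.
\item The matrices $Y'(S')$ with the first row of $X'$ are indexed by all
subsets $S'\subseteq C\cup\{u,v\}$ of size $s+1$. The size goes up by one
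because the second row no longer has a forced $1$ in column $v$.
\end{itemize}
Order $C\cup\{u,v\}$ uniformly at random. Let $S'$ consist of the first $s+1$
elements, and let $S$ consist of the first $s$ elements that belong to $C$. Both
sets are uniformly distributed, so
\[
M_1f(X)-M_1f(X')=\mathbb E\bigl[f(Y(S))-f(Y'(S'))\bigr].
\]
It is enough to show that $|f(Y(S))-f(Y'(S'))|\le\delta$ for every order.
According as $S'$ contains one, none, or both of $u$ and $v$, it has the form
\[
S+u\ \text{ or }\ S+v,\qquad S+w,\qquad S+u+v-w,\qquad\text{with }w\in C.
\]
The matrices $Y(S)$, $Y'(S+u)$, and $Y'(S+v)$ agree outside the columns $(u,v)$,
where they read
\[
\begin{pmatrix}1&0\\0&1\\0&1\end{pmatrix},\qquad
\begin{pmatrix}0&1\\1&0\\0&1\end{pmatrix},\qquad
\begin{pmatrix}0&1\\0&1\\1&0\end{pmatrix},
\]
respectively. So if $S'$ is $S+u$ or $S+v$, then $(Y(S),Y'(S'))\in\cR$ and the
bound holds. In the remaining cases, column $w$ has sum $1$ or $2$, the same as
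one of $u$ and $v$. Exchange $w$ with that column in $Y'(S')$. Both columns have
exactly one $1$ below the first row, so the first row is unchanged, and $S'$
turns into $S+u$ or $S+v$. By Step~1 the value of $f$ is unchanged too, so the
bound holds again. This proves~\eqref{eq:max} and completes Step~2.

\medskip

By Lemma~\ref{lem:ryser}, $f$ is constant. Thus every eigenfunction of $Q$ with
eigenvalue $3-\lambda<1$ is constant, and its eigenvalue is $0$.
\end{proof}

\subsection{Passing to any number of rows}

The next proof is the argument of Caputo~\cite{Caputo}, as applied
in~\cite[Lemma~4.1]{FQW}.

\begin{lemma}\label{lem:rows}
For any number of rows, $Q\succeq I-\Pi$.
\end{lemma}
\begin{proof}
We have $Q_e^2=Q_e$, and two distinct pairs of rows are either disjoint or
contained in exactly one triple. Therefore
\[
Q^2-Q=\sum_{e\ne e'}Q_eQ_{e'}
=\sum_{|R|=3}\bigl(Q_R^2-Q_R\bigr)+\sum_{e\cap e'=\emptyset}Q_eQ_{e'},
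\]
where $(e,e')$ is ordered. Each term $Q_R^2-Q_R$ is positive semidefinite, by
Lemma~\ref{lem:three} applied to every $R$-fiber. If $e$ and $e'$ are disjoint,
then $E_e$ and $E_{e'}$ commute, because the possible replacements for two rows
depend only on those two rows. Hence $Q_eQ_{e'}$ is an orthogonal projection,
and it is positive semidefinite as well.

It follows that $Q$ has no eigenvalue in $(0,1)$. If $Qf=0$, then $Q_ef=0$ for
all $e$. So no switch changes $f$, and $f$ is constant by Lemma~\ref{lem:ryser}.
Thus all eigenvalues of $Q$ on the functions of mean zero are at least $1$.
\end{proof}

\subsection{Estimating the mixing time}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We show that $L\succeq2(I-\Pi)$. Suppose first that there are two rows, and
apply Lemma~\ref{lem:rows} to the transposed matrices. For a pair $e$ of
\emph{columns}, only a $2\times2$ submatrix can vary within the $e$-fiber of
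$X$. This fiber is $\{X,X'\}$ if a switch in these columns leads from $X$ to
some $X'$, and it is $\{X\}$ otherwise. Accordingly, $Q_ef(X)$ is
$\frac12(f(X)-f(X'))$ or $0$. So the operator $Q$ of the transposed matrices is
exactly $\frac12L$, and the claim holds for two rows.

In general, write $L=\sum_eL_e$, where $e$ runs over the pairs of \emph{rows}
and $L_e$ is the Laplacian of the switches in $e$. The two-row case, applied to
every $e$-fiber, gives $L_e\succeq2(I-E_e)$. Summing over $e$ and using
Lemma~\ref{lem:rows} again, we get
\[
L\succeq2Q\succeq2(I-\Pi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\bm d\in B_{2k}(\cH_0)$ be realizable, with $n\ge2$ vertices in each color
class. Then $|\Omega|\le2^{n^2}$ and $3\binom{2n}4\le2n^4$. Since
$L\succeq2(I-\Pi)$, Lemma~\ref{lem:mixing} gives
$\tau(\varepsilon)\le n^6+2n^4\ln\varepsilon^{-1}$.
\end{proof}

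\section{Proof of Theorem~\ref{thm:nonstable}: non-stability of
\texorpdfstring{$\cH_k$}{H\_k}}\label{sec:nonstable}

\begin{lemma}\label{lem:count}
If $r=\lfloor n/(8k+4)\rfloor\ge1$, then
$|\cG(\bm h_{k+1}(n))|\ge4^r\,|\cG(\bm h_k(n))|$.
\end{lemma}
\begin{proof}
We view realizations as flows, an idea from~\cite{half}. Order the vertices as
$a_1,b_1,a_2,b_2,\dots,a_n,b_n$. For a bipartite graph $G$ on $A$ and $B$, let
$D(G)$ be the symmetric difference of $G$ and $H_0(n)$, with every edge directed
forwards. Edges deleted from $H_0(n)$ point from $A$ to $B$, and added edges
point from $B$ to $A$. So $G$ realizes $\bm h_k(n)$ if and only if $k$ arcs of
$D(G)$ leave $a_1$, $k$ arcs enter $b_n$, and every other vertex has equal in-
and out-degree. In that case exactly $k$ arcs leave each non-empty proper
initial segment of the order, so all in- and out-degrees are at most $k$.

Fix consecutive disjoint intervals $J_1,\dots,J_{2r}$ in $\{1,\dots,n\}$, each
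with $4k+2$ elements. A \emph{route} is a directed path
$a_1,x_1,\dots,x_{2r},b_n$ that alternates between $A$ and $B$ and in which the
index of $x_j$ lies in $J_j$. All its arcs point forwards.

Let $G$ realize $\bm h_k(n)$, and choose $x_1,\dots,x_{2r}$ in turn so that the
route avoids the arcs of $D(G)$. At most $k$ choices are excluded at each step,
and at most $2k$ at the last one. So there are at least $(2k+2)^{2r}$ such
routes. Adding any one of them to $D(G)$ gives $D(G')$ for a realization $G'$ of
$\bm h_{k+1}(n)$. Conversely, $G'$ and the route determine $G$, and $D(G')$
contains at most $(k+1)^{2r}$ routes, since its out-degrees are at most $k+1$.
Therefore
\[
(2k+2)^{2r}\,|\cG(\bm h_k(n))|\le(k+1)^{2r}\,|\cG(\bm h_{k+1}(n))|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonstable}]
By Lemma~\ref{lem:count} and induction on $k$, the sequence $\bm h_k(n)$ is
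realizable for large $n$, and $|\cG(\bm h_{k+1}(n))|/|\cG(\bm h_k(n))|$ grows at
least exponentially in $n$. As $\|\bm h_{k+1}(n)-\bm h_k(n)\|_1=2$, the class
$\cH_k$ is not $P$-stable.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\subsection{Relationship to prior results}

The proof of Theorem~\ref{thm:main} in~\cite{half} joins two flows across a
buffer, whose existence comes from Menger's theorem and a case analysis of cuts.
It then builds canonical paths from a bound on switch distances, encodes them,
and applies Sinclair's congestion bound. None of these steps occurs above.
Lemma~\ref{lem:count} replaces the transfer matrices and Perron--Frobenius
theory used there for Theorem~\ref{thm:nonstable}, although it does not give the
order of magnitude of $|\cG(\bm h_k(n))|$ as they do.

The closest earlier proofs are those in~\cite{FQW} and~\cite{OAI}.
Lemma~\ref{lem:three} is equivalent to~\cite[Theorem~5.1]{FQW}. Both papers
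treat the labels of the columns separately from the numbers of columns of each
pattern, and our two steps reflect that division. Both also bound an eigenvalue
by the largest increment of an eigenfunction, in the part concerning those
numbers. This device is standard; see~\cite[Theorem~13.1]{LP}, where it is
credited to M.-F.~Chen. Our proof is simpler in three places.

\begin{itemize}
\item For the labels, \cite{FQW} decomposes functions into Johnson harmonics.
The proof in~\cite[Section~3]{OAI} already uses the fact that an exchange of
columns alters at most two rows, following a method of Carlen, Lieb, and Loss.
It combines this with the spectral decomposition of an auxiliary operator to get
a variance inequality, and later needs the law of total variance and a duality
argument. Step~1 replaces all this by one maximum, taken on the eigenfunction
itself.

\item For the numbers of columns, both papers compute their joint distribution,
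derive two stochastic dominations from its log-concave weights, and take a
quantile coupling. Step~2 needs no formula for any distribution: one random
order couples the matrices directly.

\item To pass from $Q$ to $L$, one compares them on two-row fibers, as Carstens
and Kleer did~\cite{CK}. This requires the spectral gap of the two-row chain,
which \cite[Lemma~3.1]{FQW} obtains by a further path coupling. Here it is
Lemma~\ref{lem:rows} for the transposed matrices.
\end{itemize}

The two conjectures at the end of~\cite{half} concern bipartite degree
sequences. They follow from Theorem~\ref{thm:gap}, and so were already settled
by~\cite{FQW}.

\subsection{Unconstrained (simple) graphs}

The argument of~\cite{OAI} for arbitrary simple graphs uses the same three-row
inequality, so Lemma~\ref{lem:three} can replace Section~3 of that paper. For
simple graphs, however, the averages over two disjoint pairs of vertices need
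not commute. The additional estimates that~\cite{OAI} develops for those terms
are not simplified here.

\begin{thebibliography}{10}

\bibitem{Caputo}
P.~Caputo.
On the spectral gap of the Kac walk and other binary collision processes.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.} 4 (2008), 205--222.

\bibitem{CK}
C.~J. Carstens and P.~Kleer.
Comparing the switch and Curveball Markov chains for sampling binary matrices
with fixed marginals. arXiv:1709.07290, 2017.

\bibitem{unified}
P.~L. Erdős, C.~Greenhill, T.~R. Mezei, I.~Miklós, D.~Soltész, and L.~Soukup.
The mixing time of switch Markov chains: a unified approach.
\emph{European J. Combin.} 99 (2022), 103421.

\bibitem{half}
P.~L. Erdős, E.~Győri, T.~R. Mezei, I.~Miklós, and D.~Soltész.
Half-graphs, other non-stable degree sequences, and the switch Markov chain.
\emph{Electron. J. Combin.} 28 (2021); arXiv:1909.02308.

\bibitem{FQW}
W.~Fu, Q.~Qin, and G.~Wang.
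Spectral gap for the binary fixed-margin swap chain.
arXiv:2606.22636, 2026.

\bibitem{JS}
M.~Jerrum and A.~Sinclair.
Fast uniform generation of regular graphs.
\emph{Theoret. Comput. Sci.} 73 (1990), 91--100.

\bibitem{KTV}
R.~Kannan, P.~Tetali, and S.~Vempala.
Simple Markov-chain algorithms for generating bipartite graphs and tournaments.
\emph{Random Structures Algorithms} 14 (1999), 293--308.

\bibitem{LP}
D.~A. Levin and Y.~Peres.
\emph{Markov Chains and Mixing Times}, second edition.
American Mathematical Society, 2017.

\bibitem{OAI}
OpenAI.
Polynomial mixing of the switch chain for every graphical degree sequence.
Preprint, 25 September 2026, \url{https://github.com/openai/math}.

\bibitem{Ryser}
H.~J. Ryser.
Combinatorial properties of matrices of zeros and ones.
\emph{Canad. J. Math.} 9 (1957), 371--377.

\end{thebibliography}

\end{document}
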